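\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spann}[1]{\langle #1\rangle}
\newcommand{\TO}[1]{T_{\mathcal{O}_{#1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\id}{id}

\title[Small minimal border rank tensors]{Small minimal border rank tensors via socles and syzygies}
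\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification of minimal border rank tensors in $\CC^m\otimes\CC^m\otimes\CC^m$ for $m\le5$, including the $1$-degenerate ones. For $m=5$ we recover the list of Jagie\l{}\l{}a and Jelisiejew, with its $37$ classes up to permuting factors. The number of isomorphism classes, which they state as $107$, turns out to be $103$. The proof uses no computer and no earlier classification.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic other than two, for example $\CC$. A tensor in $\kk^m\otimes\kk^m\otimes\kk^m$ has \emph{border rank at most $m$} if it lies in the Zariski closure of the $\GL_m^{\times3}$-orbit of the unit tensor $\sum_{i=1}^m a_i\otimes b_i\otimes c_i$. It is \emph{concise} if its three flattenings have rank $m$. A tensor with both properties has \emph{minimal border rank}. Tensors in one orbit of $\GL_m^{\times3}$ are \emph{isomorphic}, and tensors in one orbit of $\GL_m^{\times3}\rtimes\Sigma_3$ are \emph{isomorphic up to permutations}.

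Jagie\l{}\l{}a and Jelisiejew \cite{JJ}, building on work of Jelisiejew, Landsberg and Pal \cite{JLP}, classified minimal border rank tensors over $\CC$ for $m\le5$. Our aim is to derive the whole classification from first principles in a few pages.

\subsection{Results}

\begin{theorem}\label{thm:main}
For $m=1,2,3,4,5$, the minimal border rank tensors in $\kk^m\otimes\kk^m\otimes\kk^m$ form exactly $1,2,6,21,103$ isomorphism classes, and exactly $1,2,4,11,37$ classes up to permutations. Up to permutations, they are the direct sums of the tensors listed in Propositions~\ref{prop:algebras}, \ref{prop:modules} and~\ref{prop:degenerate}.
\end{theorem}

This is \cite[Theorem~1.1]{JJ} with one correction: \emph{the number $107$ stated there is too large by four}. The list of $37$ tensors in \cite{JJ} is correct. However, two of its members are counted three times each, although their isomorphism classes are fixed by $\Sigma_3$. In \S\ref{ssec:107} we check this by relabelling basis vectors, independently of the rest of the paper.

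A tensor is \emph{$1$-degenerate} if none of its slices, in any of the three directions, is an invertible matrix. Along the way we reprove \cite[Theorem~1.3]{JJ} and the classification in \cite[Theorem~1.7]{JLP}. The latter was proved there over $\CC$.

\begin{theorem}\label{thm:degenerate}
No minimal border rank tensor with $m\le4$ is $1$-degenerate. For $m=5$ the $1$-degenerate ones form nine isomorphism classes, and five classes up to permutations.
\end{theorem}

\subsection{Methods}

As in \cite{JLP,JJ}, we view the three factors of a tensor as modules over its 111-algebra. Three observations make the argument short.

\subsubsection{Socles}
For each of the modules we compare the socle $S$ with the submodule $N=\mm M$. A non-cyclic module has $\dim(S+N)\le m-2$, and in the $1$-degenerate case also $\dim(S\cap N)\ge3$. Thus $1$-degeneracy requires $m\ge5$, and for $m=5$ it forces $S=N$.

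\subsubsection{Syzygies}
When $S=N$, the tensor is governed by three bilinear forms with two linear syzygies. These forms are the minors of a $2\times3$ matrix. The ranks of its three columns give eight isomorphism classes, and one more class appears when all three ranks equal one.

\subsubsection{Cyclic groups}
To see that the tensors found have border rank $m$, we degenerate the group algebra of $\ZZ/m$ by weights. Apart from a table of weights for algebras, four degenerations suffice, because the remaining tensors lie in four irreducible families with dense orbits.

\subsection{Previous work}

The closest work is \cite{JJ}. Its proof classifies modules over a polynomial ring, using apolarity and Poonen's list of algebras \cite{Poonen}. It imports two substantial results from \cite{JLP}. One is the $1$-degenerate classification, obtained there from a strengthening of Friedland's normal form \cite{Friedland}. The other is the sufficiency of Strassen's and the End-closed equations for tensors with an invertible slice, which rests on the study of Quot schemes in \cite{JS}. Sections~\ref{sec:degenerate} and~\ref{sec:degenerations} replace these two inputs. We do not treat the degeneration graph, which is a separate result of \cite{JJ}. Earlier, the case $m=3$ was settled in \cite{BL}, and tensors with an invertible slice were studied in \cite{LM} using the lists of \cite{ST}.

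Several of our tools are borrowed. The 111-algebra, also known as the centroid, was brought to this problem in \cite{JLP}, following \cite{BB}. The dictionary of Lemma~\ref{lem:dictionary} comes from \cite{LM,JLP}. The case division and the use of pencils in Proposition~\ref{prop:modules} follow \cite{JJ}. Lemma~\ref{lem:three} sharpens an argument given for $m=4$ in \cite[\S7]{JJ}, and passing from syzygies to minors is the idea behind the Hilbert--Burch theorem. Degenerating a cyclic group by weights is a known device: see \cite{AVW} for the Coppersmith--Winograd tensor, and \cite{GOT} for the Kunz nilsemigroups, which underlie Table~\ref{tab:algebras}.

\section{Preliminaries}

\subsection{Tensors and the 111-algebra}\label{ssec:111}

We regard a tensor \emph{of size $m$} as a trilinear form $T\colon M_1\times M_2\times M_3\to\kk$ on $m$-dimensional spaces. Conciseness says that every nonzero vector of each $M_i$ has a nonzero slice. The \emph{111-algebra} $\cA_T$ consists of the triples $r\in\prod_i\End(M_i)$ such that
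\begin{equation}\label{eq:111}
T(rx,y,z)=T(x,ry,z)=T(x,y,rz)\quad\text{for all }x,y,z.
\end{equation}
Let $T$ be concise. By \eqref{eq:111}, each component of $r$ determines the other two. For $r,s\in\cA_T$ we have
\[
T(rsx,y,z)=T(x,ry,sz)=T(srx,y,z),
\]
and similarly in the other arguments. It follows that $\cA_T$ is a commutative algebra and that each $M_i$ is a faithful $\cA_T$-module. Direct sum decompositions of $T$ correspond to decompositions of $1\in\cA_T$ into orthogonal idempotents. Hence $T$ splits into indecomposable summands in exactly one way.

Let $\mm$ be the nilradical of $\cA_T$ and put $R=\kk\oplus\mm$. This is a local algebra canonically attached to $T$. We call a concise tensor of size $m$ a \emph{block} if $\dim R\ge m$.

\begin{lemma}\label{lem:blocks}
Every minimal border rank tensor is a direct sum of blocks.
\end{lemma}

\begin{proof}
Consider the pairs $(T,\cB)$, where $T$ is any tensor of size $m$ and $\cB\subseteq\prod_i\End(M_i)$ is an $m$-dimensional unital subalgebra, such that every $r\in\cB$ satisfies \eqref{eq:111} and has the same characteristic polynomial on $M_1$, $M_2$, $M_3$ and $\cB$. They form a closed subset of the product of the space of tensors with a Grassmannian. The Grassmannian is projective, so the tensors that occur form a closed set. This set is $\GL_m^{\times3}$-invariant and contains the unit tensor, for which we take triples of equal diagonal matrices.

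So a minimal border rank tensor $T$ admits such a $\cB\subseteq\cA_T$. The primitive idempotents $e$ of $\cB$ split $T$ into concise tensors on $eM_1\times eM_2\times eM_3$. Comparing the characteristic polynomials of $e$ gives $\dim eM_i=\dim e\cB$. The algebra $e\cB$ is local and embeds into the 111-algebra of the summand, so the summand is a block.
\end{proof}

\subsection{Modules}

For a module $M$ over a finite local $\kk$-algebra $(R,\mm)$ we write
\[
S=\{v\in M:\mm v=0\},\qquad N=\mm M.
\]
For the modules $M_i$ of a block we write $S_i$ and $N_i$. Every nonzero submodule meets the socle $S$ nontrivially. By Nakayama's lemma, the minimal number of generators of $M$ is $\dim M/N$. The dual module $M^\vee$ has socle $N^\perp$, and $\mm M^\vee=S^\perp$.

\begin{lemma}\label{lem:two}
Let $M$ be a faithful $R$-module of dimension $m\le\dim R$.
\begin{enumerate}
\item An element with zero annihilator generates $M$.
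\item If $M$ is not cyclic, then $\dim(S+N)\le m-2$.
\item If $M^\vee$ is not cyclic, then $\dim(S\cap N)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ann(x)=0$, then $\dim Rx=\dim R\ge m$, which gives (1). Suppose that $\dim(S+N)\ge m-1$. Then $M=\kk x+S+N$ for some $x\ne0$, so $M=Rx+S$ by Nakayama's lemma. The ideal $\ann(x)\subseteq\mm$ kills both summands, so it is zero, and $M$ is cyclic by (1). This proves (2). Part (3) is (2) for $M^\vee$.
\end{proof}

\subsection{Small spaces of matrices}\label{ssec:pencils}

Under $\GL_2\times\GL_2$, the nonzero proper subspaces of $2\times2$ matrices form eight orbits. In dimension one there are two, given by the rank of a generator. In dimension three there are two, given by the rank of the equation. A two-dimensional space containing an invertible matrix is equivalent, by the Jordan form, to exactly one of $\spann{\id,E_{11}}$ and $\spann{\id,E_{12}}$. Any other two-dimensional space belongs to one of the two rulings of the quadric $\det=0$.

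The following is a special case of Kronecker's normal form.

\begin{lemma}\label{lem:pencils}
The two-dimensional spaces of $2\times3$ matrices form six orbits under $\GL_2\times\GL_3$:
\[
\begin{bmatrix}s&t&0\\0&s&t\end{bmatrix},\
\begin{bmatrix}s&t&0\\0&0&s\end{bmatrix},\
\begin{bmatrix}s&0&0\\0&t&0\end{bmatrix},\
\begin{bmatrix}s&t&0\\0&s&0\end{bmatrix},\
\begin{bmatrix}s&t&0\\0&0&0\end{bmatrix},\
\begin{bmatrix}s&0&0\\t&0&0\end{bmatrix}.
\]
The first orbit is open in the Grassmannian.
\end{lemma}

\begin{proof}
Up to column operations, a $2\times3$ matrix of linear forms in $s,t$ is determined by the span $L\subsetneq\kk^2\otimes\spann{s,t}$ of its columns. Two of the eight orbits of nonzero $L$ involve a single linear form, and so do not give a two-dimensional space. The other six are displayed. The first is defined by the open conditions that $\dim L=3$ and that the equation of $L$ has rank two.
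\end{proof}

\section{Classification of blocks with a cyclic module}\label{sec:cyclic}

Let $R\subseteq\End(M)$ be a commutative local unital subalgebra with $\dim R=\dim M$. Its multiplication tensor
\[
\mu_M\colon R\times M\times M^\vee\to\kk,\qquad (r,v,\xi)\mapsto\xi(rv)
\]
is concise. The 111-algebra of $\mu_M$ contains $R$ and is commutative, so it embeds into $\End_R(R)=R$ and thus equals $R$. Therefore $\mu_M$ is an indecomposable block with modules $R$, $M$, $M^\vee$. Two such tensors are isomorphic exactly when the subalgebras are conjugate. Swapping the last two factors transposes the subalgebra.

\begin{lemma}\label{lem:dictionary}
For a block $T$, the module $M_1$ is cyclic if and only if some slice $T(x,-,-)$ is nondegenerate. In that case $\dim R=m$ and $T\simeq\mu_{M_2}$.
\end{lemma}

\begin{proof}
If $T(x,-,-)$ is nondegenerate, then $\ann(x)$ kills $M_2$ by \eqref{eq:111}. So $\ann(x)=0$ and $x$ generates $M_1$. Conversely, let $M_1=Rx$, so that $M_1\simeq R$ by faithfulness. If $T(x,y,-)=0$, then $T(Rx,y,-)=0$ by \eqref{eq:111}, hence $y=0$. Thus $T(x,-,-)$ identifies $M_3$ with $M_2^\vee$, and the equality $T(rx,y,z)=T(x,ry,z)$ identifies $T$ with $\mu_{M_2}$.
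\end{proof}

\subsection{Two or three cyclic modules}\label{ssec:algebras}

If $M_1$ and $M_2$ are cyclic, then $T\simeq\mu_R$, which is symmetric in its first two arguments. If also $R^\vee=R\lambda$ is cyclic, that is, if $R$ is Gorenstein, then $T$ is isomorphic to the symmetric form $\lambda(xyz)$. So a Gorenstein local algebra accounts for one isomorphism class of blocks. Any other local algebra accounts for three, which differ by the position of the non-cyclic module.

The list of these algebras is well known \cite{Poonen}. We include the short proof.

\begin{proposition}\label{prop:algebras}
Every local algebra of dimension $m\le5$ is isomorphic to exactly one algebra in Table~\ref{tab:algebras}.
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{c|l|l|l}
m&R&f_1,\dots,f_{m-1}&d_1,\dots,d_{m-1}\\\hline
1,\dots,5&\kk[x]/(x^m)\quad\star&x,\dots,x^{m-1}&1,\dots,m-1\\
3,4,5&\kk[x_1,\dots,x_{m-1}]/(x_1,\dots,x_{m-1})^2&x_1,\dots,x_{m-1}&1,\dots,1\\\hline
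4&\kk[x,y]/(x^3,xy,y^2)&x,x^2,y&2,4,3\\
4&\kk[x,y]/(x^2,y^2)\quad\star&x,y,xy&1,1,2\\
5&\kk[x,y,z]/(x^3,xy,xz,y^2,yz,z^2)&x,x^2,y,z&2,4,3,3\\
5&\kk[x,y,z]/(x^2,y^2,z^2,xz,yz)&x,z,y,xy&2,3,2,4\\
5&\kk[x,y,z]/(x^2,y^2,xz,yz,xy-z^2)\quad\star&x,z,y,xy&1,1,1,2\\\hline
5&\kk[x,y]/(x^3,x^2y,y^2)&x,x^2,y,xy&1,2,1,2\\
5&\kk[x,y]/(x^3,xy,y^3)&x,x^2,y^2,y&1,2,2,1\\\hline
5&\kk[x,y]/(x^4,xy,y^2)&x,x^2,x^3,y&2,4,6,5\\
5&\kk[x,y]/(xy,y^2-x^3)\quad\star&x,x^2,x^3,y&2,4,6,3
\end{array}
\]
\caption{Local algebras, with the Gorenstein ones starred. The last two columns are used in Section~\ref{sec:degenerations}.}\label{tab:algebras}
\end{table}

\begin{proof}
If $\dim\mm/\mm^2\le1$, then $R\simeq\kk[x]/(x^m)$. Assume that $\dim\mm/\mm^2\ge2$.

If $\mm^3=0$, then $R$ is determined by the surjection $\Sym^2(\mm/\mm^2)\to\mm^2$. For $\mm^2=0$ we get the second row. For $\dim\mm^2=1$ the surjection is a nonzero quadratic form in two or three variables, and its rank gives the next five rows. For $\dim\mm^2=2$ its kernel is spanned by a binary quadric, whose rank gives the next two rows.

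If $\mm^3\ne0$, the Hilbert function is $(1,2,1,1)$. Choose $x\in\mm$ with $x^2\notin\mm^3$. Then $\mm^2=(x^2)=x\mm$, so $\mm^3=x\mm^2=\spann{x^3}$. Subtracting a combination of $x$ and $x^2$ from a second generator $y$, we arrange that $xy=0$. Now $y^2\in\spann{x^2,x^3}$ is killed by $x$, so after rescaling $y$ it equals $0$ or $x^3$. Only the second case is Gorenstein.
\end{proof}

\subsection{Exactly one cyclic module}

\begin{proposition}\label{prop:modules}
Let $\dim M=m\le5$. The following is an irredundant list, up to conjugation, of the $m$-dimensional commutative local subalgebras $R=\kk\oplus\mm\subseteq\End(M)$ for which neither $M$ nor $M^\vee$ is cyclic.
\begin{enumerate}
\item[(a)] $m=4$, and $\mm$ is a hyperplane in the lower left $2\times2$ corner, with equation of rank one or two.
\item[(b)] $m=5$, and $\mm$ is the whole lower left $2\times2$ corner.
\item[(c)] $m=5$, and $\mm$ is the orthogonal complement, in the lower left $2\times3$ corner, of one of the first five spaces in Lemma~\ref{lem:pencils}, or the transpose of such a complement.
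\item[(d)] $m=5$, and $\mm$ consists of the matrices
\begin{equation}\label{eq:shape}
\begin{bmatrix}
0&0&0&0&0\\0&0&0&0&0\\t&0&0&0&0\\c_{11}&c_{12}&t&0&0\\c_{21}&c_{22}&0&0&0
\end{bmatrix}
\end{equation}
that satisfy a fixed one of the equations $c_{12}=c_{21}$, \ $c_{12}=0$, \ $c_{21}=0$, \ $c_{22}=t$, \ $c_{22}=0$.
\end{enumerate}
For $m=4$ there are two classes, both fixed by transposition. For $m=5$ there are $1+10+5=16$ classes, and $1+5+4=10$ up to transposition.
\end{proposition}

\begin{proof}
Each listed space defines a commutative local algebra with $\dim M/N\ge2$ and $\dim S\ge2$, as required. Conversely, Lemma~\ref{lem:two} gives
\[
2\le\dim(S\cap N)\le\dim(S+N)\le m-2\le3.
\]
So either $N\subseteq S$, or $m=5$ and $S\subset N$ have dimensions two and three.

\emph{Case $N\subseteq S$.} Here $\mm$ is an $(m-1)$-dimensional space of maps $M/S\to N$, which have no common kernel and whose images span $N$. The conjugacy class of $R$ amounts to the orbit of this space under $\GL(M/S)\times\GL(N)$. Both $M/S$ and $N$ have dimension at least two, and the two dimensions add up to at most $m$. If both equal two, we get (a) or (b). Otherwise $m=5$, and exactly one of $\mm$ and its transpose is a four-dimensional space of $2\times3$ matrices. The images of such matrices always span $\kk^2$. They have a common kernel exactly when the orthogonal complement lies in the sixth orbit of Lemma~\ref{lem:pencils}. This gives (c).

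\emph{Case $S\subsetneq N$.} Choose a basis with $S=\spann{e_4,e_5}$ and $N=\spann{e_3,e_4,e_5}$. Each $r\in\mm$ induces maps $a_r\colon M/N\to N/S$ and $b_r\colon N/S\to S$, and
\[
b_ra_s=rs=sr=b_sa_r\quad\text{for }r,s\in\mm.
\]
Since $\mm N\ne0$, some product $rs$ is nonzero, and then $a_r\neq0$ and $b_r\ne0$. Fix this $r$. The displayed equality shows that every pair $(a_s,b_s)$ is a scalar multiple of $(a_r,b_r)$. So in a suitable basis $\mm$ is a hyperplane in the space \eqref{eq:shape}. It contains $r$, which has $t\ne0$, and $r^2$, whose only nonzero entry is $c_{11}$. Its equation is therefore
\begin{equation}\label{eq:hyperplane}
\alpha c_{12}+\beta c_{21}+\gamma c_{22}=\delta t,\qquad(\alpha,\beta,\gamma)\ne0.
\end{equation}
The base changes $e_5\mapsto e_5+\lambda e_4$ and $e_2\mapsto e_2+\lambda e_3$ add arbitrary multiples of $c_{22}$ and $t$ to $c_{12}$. The base changes $e_1\mapsto e_1+\lambda e_2$ and $e_3\mapsto e_3+\lambda e_5$ do the same to $c_{21}$. No other entry changes, except for $c_{11}$. So if $(\alpha,\beta)\ne0$, we can make $\gamma=\delta=0$. In every case, rescaling $e_2$ now gives one of the five equations in (d).

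It remains to tell these apart. We have $\alpha=0$ exactly when $\mm\supseteq\Hom(M/N,\mm^2M)$, which does not depend on the basis. Transposition swaps $c_{12}$ and $c_{21}$, as one sees in the basis $e_4^*,e_5^*,e_3^*,e_1^*,e_2^*$. So the vanishing of $\beta$ does not depend on the basis either. Finally, the space $c_{22}=t$ contains a matrix of rank three, while the space $c_{22}=0$ does not. Thus the five classes are distinct. Transposition swaps the second with the third and fixes the others.
\end{proof}

\section{Classification of $1$-degenerate blocks}\label{sec:degenerate}

By Lemma~\ref{lem:dictionary}, a block is $1$-degenerate exactly when none of its three modules is cyclic.

\subsection{Socles}

\begin{lemma}\label{lem:three}
A $1$-degenerate block of any size has $\dim(S_i\cap N_i)\ge3$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
By symmetry take $i=3$. Put $Z=S_3\cap N_3$ and define
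\[
\varphi\colon M_1\times M_2\to Z^\vee,\qquad\varphi(x,y)=T(x,y,-)|_Z.
\]
By conciseness the values of $\varphi$ span $Z^\vee$. Let $0\ne x\in M_1$. Lemma~\ref{lem:two}(1) gives $0\ne\ann(x)\subseteq\mm$. So $\ann(x)M_3$ is a nonzero submodule of $N_3$, and it contains a nonzero $z\in Z$. By \eqref{eq:111} we have $T(x,M_2,z)=0$. Hence $Z\ne0$ and $\varphi(x,M_2)$ is a proper subspace of $Z^\vee$. In the same way, every $\varphi(M_1,y)$ is a proper subspace.

Suppose that $\dim Z\le2$, so that all these subspaces have dimension at most one. Choose $x$ with $L=\varphi(x,M_2)\ne0$. Whenever $\varphi(x,y)\ne0$, we get $\varphi(M_1,y)=L$. Such vectors $y$ span $M_2$. So all values of $\varphi$ lie in $L\ne Z^\vee$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:five}
A $1$-degenerate block has size $m\ge5$. If $m=5$, then $S_i=N_i$ has dimension three for each $i$, and the block is indecomposable.
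\end{corollary}

\begin{proof}
Lemmas~\ref{lem:two} and~\ref{lem:three} give $3\le\dim(S_i\cap N_i)\le\dim(S_i+N_i)\le m-2$, which proves all but the last claim. A splitting of $T$ would split $M_1$ into two nonzero submodules. Both would be cyclic, as $\dim M_1/N_1=2$. The sum of their generators would have zero annihilator, so $M_1$ would be cyclic.
\end{proof}

\subsection{Three bilinear forms}\label{ssec:forms}

Let $T$ be a $1$-degenerate block of size five. The spaces $U_i=M_i/S_i$ have dimension two. Since $S_i=\mm M_i$ and $\mm S_j=0$, the form $T$ vanishes whenever two of its arguments lie in the socles. So $s\mapsto T(s,-,-)$ identifies $S_1$ with a hyperplane $q_1^\perp\subset(U_2\otimes U_3)^\vee$. Doing the same for $S_2$ and $S_3$, we obtain nonzero elements
\[
q_1\in U_2\otimes U_3,\qquad q_2\in U_1\otimes U_3,\qquad q_3\in U_1\otimes U_2,
\]
each canonical up to a scalar. We view them as quadrics in the polynomial ring $\Sym(U_1\oplus U_2\oplus U_3)$, so that each $U_iq_i$ is a subspace of $P=U_1\otimes U_2\otimes U_3$. After a choice of splittings $M_i=U_i\oplus q_i^\perp$, the tensor becomes
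\begin{equation}\label{eq:normal}
T_{q,\tau}(u_1+s_1,u_2+s_2,u_3+s_3)=\tau(u_1u_2u_3)+s_1(u_2u_3)+s_2(u_1u_3)+s_3(u_1u_2)
\end{equation}
for some $\tau\in P^\vee$. Changing the $i$-th splitting adds to $\tau$ an arbitrary element of $U_i^\vee\otimes q_i^\perp=(U_iq_i)^\perp$. Hence the restriction of $\tau$ to
\[
D=U_1q_1\cap U_2q_2\cap U_3q_3
\]
is canonical, and together with the $q_i$ it determines $T$ up to isomorphism.

\begin{lemma}\label{lem:syzygies}
We have $\dim(U_1q_1+U_2q_2+U_3q_3)\le4$. Conversely, if nonzero $q_1,q_2,q_3$ satisfy this inequality, then every $T_{q,\tau}$ is a $1$-degenerate block with socles $q_i^\perp$.
\end{lemma}

\begin{proof}
Let $W\subseteq P^\vee$ be the annihilator of $\sum_iU_iq_i$. The inequality says that $\dim W\ge4$. For $r\in\mm$, the trilinear form \eqref{eq:111} descends to $P$, because $rS_i=0$. It lies in $W$, because $rM_i\subseteq S_i$. This embeds $\mm$ into $W$, and $\dim\mm\ge4$.

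For the converse, suppose that $u_1+s_1$ has zero slice. Then $u_1U_3\subseteq\spann{q_2}$, so $u_1=0$ and hence $s_1=0$. By symmetry, $T_{q,\tau}$ is concise. It is $1$-degenerate, since each slice is a $5\times5$ matrix with a zero $3\times3$ submatrix. Every $w\in W$ gives by contraction three maps $U_i\to q_i^\perp$. Extended by zero on $q_i^\perp$, they form a nilpotent triple for which all three expressions in \eqref{eq:111} equal $w(u_1u_2u_3)$. So $\dim\mm\ge4$ and we have a block. A space of $3\times2$ matrices of dimension at least four has no common kernel, so $S_i\subseteq q_i^\perp$. Equality holds by Corollary~\ref{cor:five}.
\end{proof}

\subsection{Syzygies}

Let $x,x'$ and $y,y'$ and $z,z'$ be bases of $U_1$, $U_2$, $U_3$. For $\eps\in\kk^3$ consider the matrix
\begin{equation}\label{eq:HB}
\begin{bmatrix}x&\eps_2y'&z\\ \eps_1x'&y&z+\eps_3z'\end{bmatrix}.
\end{equation}
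Let $q(\eps)$ be the triple of its signed $2\times2$ minors, the $i$-th one omitting the $i$-th column. These minors contain the monomials $yz$, $xz$, $xy$, respectively, with coefficient $\pm1$. The rows are two independent linear syzygies between them, so $q(\eps)$ satisfies the inequality of Lemma~\ref{lem:syzygies}. Put $T_\eps=T_{q(\eps),0}$, and put $T'_{000}=T_{q(0),\tau}$ for some $\tau$ with $\tau(xyz)=1$.

\begin{proposition}\label{prop:degenerate}
Every $1$-degenerate block of size five is isomorphic to exactly one of the nine tensors $T_\eps$, $\eps\in\{0,1\}^3$, and $T'_{000}$. The group $\Sigma_3$ acts on their classes by permuting the entries of $\eps$ and fixing the class of $T'_{000}$. In particular it has five orbits.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:syzygies}, the map $U_1\oplus U_2\oplus U_3\to P$ given by the $q_i$ has kernel of dimension at least two. Take two $\kk$-linearly independent syzygies
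\begin{equation}\label{eq:syz}
x_jq_1+y_jq_2+z_jq_3=0,\qquad j=1,2,
\end{equation}
and form the $2\times3$ matrix with rows $(x_j,y_j,z_j)$. Each row has at least two nonzero entries. If one row were a rational function times the other, this function could be written in each of two disjoint sets of variables, so it would be constant. Hence the matrix has rank two over the field of fractions. By Cramer's rule its signed minors are $fq_1,fq_2,fq_3$ for a rational function $f\ne0$. Neither $q_i$ nor the $i$-th minor involves the variables of $U_i$, so $f$ does not involve them. As this holds for each $i$, the function $f$ is constant. We may thus assume that the $q_i$ are the minors.

View the $i$-th column as a linear map $\kk^2\to U_i$. Since no minor vanishes, these maps are nonzero and their kernels meet pairwise in zero. So the kernels are contained in three distinct lines of $\kk^2$. Row operations move these lines to $\spann{(0,1)}$, $\spann{(1,0)}$ and $\spann{(-1,1)}$. In suitable bases of the $U_i$ the matrix is then \eqref{eq:HB}, with $\eps\in\{0,1\}^3$.

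No nonzero $\ell\in U_1$ divides $q_1$. So by \eqref{eq:syz} and the formulas for the minors, $\ell$ divides both $q_2$ and $q_3$ if and only if it divides both entries of the first column. The other columns behave in the same way. Therefore
\begin{equation}\label{eq:eps}
\eps_i=0\iff\text{the two quadrics $q_j$ with $j\ne i$ have a common factor in }U_i.
\end{equation}
In particular $\eps$ is an invariant of $T$.

A nonzero element $\ell_1q_1=\ell_2q_2=\ell_3q_3$ of $D$ provides such a common factor $\ell_i$ for every $i$. So for $\eps\ne0$ we have $D=0$ and $T\simeq T_\eps$. For $\eps=0$ the quadrics are $yz$, $xz$, $xy$ up to sign, and $D=\spann{xyz}$. If $\tau|_D=0$, then $T\simeq T_{000}$. Otherwise, rescaling $x$ gives $T\simeq T'_{000}$.

Thus $\eps$ and the vanishing of $\tau|_D$ are complete invariants, and all nine cases occur by Lemma~\ref{lem:syzygies}. Both \eqref{eq:eps} and the definition of $\tau|_D$ treat the three factors alike, which gives the action of $\Sigma_3$.
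\end{proof}

\section{Degenerations of cyclic group tensors}\label{sec:degenerations}

The tensor
\[
G_m=\sum_{i+j+l=0}a_i\otimes b_j\otimes c_l,\qquad i,j,l\in\ZZ/m,
\]
is isomorphic to the multiplication tensor of $\kk[x]/(x^m-1)$. It has border rank at most $m$, because $\kk[x]/(p)\simeq\kk^m$ for a general monic polynomial $p$ of degree $m$. Assign integer weights to the vectors $a_i,b_j,c_l$. The sum of the terms of $G_m$ of lowest total weight is a limit of rescalings of $G_m$, so it has border rank at most $m$ as well.

We mostly use the following weights. Given $d\colon\ZZ/m\to\ZZ$, put $h_i=\max_j(d_{i+j}-d_j)$, and give $a_i$, $b_j$, $c_{-l}$ the weights $h_i$, $d_j$, $-d_l$. The lowest total weight is zero. The slices of the limit are the operators $F_0=\id,F_1,\dots,F_{m-1}$ that act on a basis $f_0,\dots,f_{m-1}$ by
\begin{equation}\label{eq:F}
F_if_j=\begin{cases}f_{i+j}&\text{if }d_{i+j}-d_j=h_i,\\0&\text{otherwise.}\end{cases}
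\end{equation}

\begin{proposition}\label{prop:existence}
Every block of size $m\le5$ has minimal border rank.
\end{proposition}

\begin{proof}
We go through the classification. We may permute factors, and we use that border rank at most $m$ is a closed condition.

\emph{Algebras.} Take $f$ and $d$ from Table~\ref{tab:algebras}, with $f_0=1$ and $d_0=0$. In each row $d_{i+j}\le d_i+d_j$, so $h_i=d_i$. Moreover, the product $f_if_j$ equals $f_{i+j}$ when equality holds, and is zero otherwise. So \eqref{eq:F} is the multiplication of the algebra.

\emph{Cases (a), (b), (c) of Proposition~\ref{prop:modules}.} Up to transposition, $\mm$ is a point of the Grassmannian of $(m-1)$-dimensional subspaces of the lower left $2\times(m-2)$ corner. For $d=(0,0,1,1)$ and $d=(0,0,0,1,1)$, the operators $F_1,\dots,F_{m-1}$ span the Toeplitz matrices in this corner. The orthogonal complements of these spaces are
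\[
\begin{bmatrix}s&0\\0&-s\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}s&t&0\\0&-s&-t\end{bmatrix}.
\]
By \S\ref{ssec:pencils} their orbits are dense, so every point of the Grassmannian gives a tensor of border rank at most $m$.

\emph{Case (d).} Take $d=(0,0,1,2,2)$. The nonzero values in \eqref{eq:F}, for $i\neq 0$, are
\[
F_1\colon f_1\mapsto f_2\mapsto f_3,\qquad F_2\colon f_1\mapsto f_3,\qquad F_3\colon f_0\mapsto f_3,\ f_1\mapsto f_4,\qquad F_4\colon f_0\mapsto f_4.
\]
In the basis $f_1,f_0,f_2,f_3,f_4$ these operators span the hyperplane $c_{12}=c_{21}$ of \eqref{eq:shape}. Every hyperplane \eqref{eq:hyperplane} with $\alpha\beta\ne0$ is conjugate to it, and the others are limits of these.

\emph{$1$-degenerate blocks.} On each factor of $G_5$, give weight zero to the indices $\pm1$ and weight one to the indices $0,\pm2$. No sum $\pm1\pm1\pm1$ vanishes modulo $5$. So the terms of lowest weight are those with exactly two indices in $\{\pm1\}$. Their sum has the shape \eqref{eq:normal}, where $\tau=0$ and each $q_i^\perp$ is the space of symmetric $2\times2$ matrices. The $q_i$ are thus the minors of a generic $2\times3$ matrix, and the limit is $T_{111}$.

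Each minor of \eqref{eq:HB} has a constant coefficient $\pm1$, so the hyperplanes $q_i(\eps)^\perp$ have bases that depend polynomially on $\eps\in\kk^3$. For fixed $\tau$ we obtain a polynomial family $T_{q(\eps),\tau}$. When $\eps_1\eps_2\eps_3\ne0$, rescaling $x',y',z'$ turns $\eps$ into $(1,1,1)$. Then $D=0$, so the tensor is isomorphic to $T_{111}$. Hence every member of the family has border rank at most five. This covers all nine tensors.
\end{proof}

\section{Summary of isomorphism classes}

\subsection{The count}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:degenerate}]
By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:existence}, the minimal border rank tensors of size $m\le5$ are exactly the direct sums of blocks. These blocks are indecomposable, by Section~\ref{sec:cyclic} and Corollary~\ref{cor:five}. So by \S\ref{ssec:111}, isomorphism classes of tensors correspond to multisets of isomorphism classes of blocks.

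Propositions~\ref{prop:algebras}, \ref{prop:modules} and~\ref{prop:degenerate} give the following numbers of blocks, with the numbers up to permutations in parentheses. In the second and third rows, each conjugacy class is counted once for each of the three positions of the distinguished module.
\[
\begin{array}{l|ccccc}
\text{size }m&1&2&3&4&5\\\hline
\text{three cyclic modules}&1\ (1)&1\ (1)&1\ (1)&2\ (2)&3\ (3)\\
\text{two cyclic modules}&0&0&3\ (1)&6\ (2)&18\ (6)\\
\text{one cyclic module}&0&0&0&6\ (2)&48\ (10)\\
\text{no cyclic module}&0&0&0&0&9\ (5)\\\hline
\text{total }n_m&1\ (1)&1\ (1)&4\ (2)&14\ (6)&78\ (24)
\end{array}
\]
The blocks of sizes one and two are unique and symmetric, and a sum of size at most five contains at most one larger block. So, with or without permutations, the numbers of classes for $m=1,\dots,5$ are
\[
1,\qquad2,\qquad2+n_3,\qquad3+n_3+n_4,\qquad3+2n_3+n_4+n_5.
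\]
These equal $1,2,6,21,103$, and $1,2,4,11,37$ up to permutations.

The blocks of sizes one and two have invertible slices in all three directions. So a sum of size at most five is $1$-degenerate only if it contains a $1$-degenerate block. Theorem~\ref{thm:degenerate} now follows from the fourth row of the table.
\end{proof}

\subsection{Comparison with the earlier count}\label{ssec:107}

In the notation of \cite[\S4.1]{JJ}, the algebras of dimension five give $T_{1,1},\dots,T_{1,9}$. Cases (b) and (c) of Proposition~\ref{prop:modules} give $T_{1,10},\dots,T_{1,15}$, and case (d) gives $T_{1,16},\dots,T_{1,19}$. Up to permutations, $T_{111}$, $T_{011}$, $T_{001}$, $T'_{000}$, $T_{000}$ are the tensors $\TO{58},\dots,\TO{54}$ of \cite[Theorem~1.7]{JLP}, in this order.

For $m=5$ we agree with \cite[\S6]{JJ} that $94$ classes are not $1$-degenerate. The five $1$-degenerate tensors are said there to contribute $1+3+3+3+3$ classes, on the ground that only $\TO{58}$ is isomorphic to a symmetric tensor. But an isomorphism class can be fixed by $\Sigma_3$ without containing a symmetric tensor. With tensor signs omitted, the last two tensors of \cite[Theorem~1.7]{JLP} are
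\begin{align*}
\TO{54}&=a_1(b_1c_1+b_2c_2+b_3c_3+b_4c_4)+a_2b_3c_1+a_3b_4c_1+a_4b_4c_2+a_5(b_5c_1+b_4c_5),\\
\TO{55}&=\TO{54}+a_5b_3c_2.
\end{align*}
Rename each of the ordered bases
\[
(a_1,a_5,a_3,a_2,a_4),\qquad(b_4,b_3,b_1,b_2,b_5),\qquad(c_1,c_2,c_4,c_5,c_3)
\]
as $(e_1,\dots,e_5)$, and write $e_{ijl}=e_i\otimes e_j\otimes e_l$. Then
\begin{align*}
\TO{54}&=(e_{311}+e_{131}+e_{113})+(e_{421}+e_{142}+e_{214})+(e_{512}+e_{251}+e_{125}),\\
\TO{55}&=\TO{54}+e_{222}.
\end{align*}
Both tensors are invariant under cyclic shifts of the factors. Swapping two factors has the same effect as swapping $e_4$ with $e_5$ in all three. So each of the two contributes a single class, and the total is $94+(1+3+3+1+1)=103$.

\end{document}
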